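\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\id{\mathrm{id}}
\def\sgn{\mathrm{sgn}}
\def\BB{\mathcal{B}}
\def\GG{\mathcal{G}}
\def\KK{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\MM{\mathcal{M}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\WW{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of linear response for unimodal maps]
{A short proof of linear response for deformations of slowly recurrent
unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Baladi and Smania: along a smooth
deformation $f_t$ of a topologically slowly recurrent $S$-unimodal map, the
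absolutely continuous invariant measure is a differentiable function of $t$
with values in the dual of $C^1$. The proof rests on an elementary estimate,
which says that the conjugacy from $f_0$ to $f_t$ is bi-H\"older with exponent
$1-O(|t|)$. It uses the hyperbolicity constants of $f_0$ only, and it reduces
the theorem to inverting a differentiable family of operators on a fixed
H\"older space. The maps need not be symmetric, and a $C^1$ family of $C^3$
maps is enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $t\mapsto f_t$ be a smooth family of maps, each with a unique physical
measure $\mu_t$. Linear response is the property that $\mu_t$ has a derivative
in $t$, at least as a distribution. It holds for smooth uniformly hyperbolic
systems, by work of Katok, Knieper, Pollicott, and Weiss \cite{KKPW} and of
Ruelle \cite{Ru1}. For unimodal interval maps it can fail when the family
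crosses topological classes \cite{BS1}, \cite{BBS} (see \cite{Ba} for a
survey). One is thus led to {\it deformations,} which are families of mutually
conjugate maps.

For smooth unimodal maps, the first results on deformations required
analyticity. Ruelle \cite{Ru2} treated Misiurewicz maps, and Baladi and Smania
\cite{BS2} treated holomorphic families of quadratic-like Collet-Eckmann maps.
Baladi and Smania then proved linear response for $C^2$ deformations of
symmetric $C^4$ $S$-unimodal maps, under the generic condition of topological
slow recurrence (TSR) \cite[Theorem 2.13]{BS}. Theirs is the only proof of this
theorem known to us. It solves the twisted cohomological equation by resumming
a divergent series, and it shows that all hyperbolicity constants of $f_t$ are
uniform in $t$. It then applies Keller-Liverani perturbation theory on smoothed
towers truncated at a height depending on $t$, and finally differentiates the
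square root singularities of the invariant density.

In this paper we give a much shorter proof, under weaker assumptions
(Theorem~\ref{linresp}). None of the steps just listed is needed, and no result
of \cite{BS} is used. The dynamical facts that we quote are
Propositions~\ref{tsrsr} and~\ref{nowicki}. They concern a single map, and they
are older than \cite{BS}.

\smallskip
The main ingredient is Theorem~\ref{conj}. It states that the conjugacies $h_t$
satisfy
$$
\Bigl|\log\frac{|h_t(J)|}{|J|}\Bigr|\le C|t|\log\frac 6{|J|}
\quad\text{for every interval } J\, .
$$
To prove this, we first iterate an interval adjacent to the critical point
until it covers that point. This bounds the best constant $N$ in the estimate
at the critical point in terms of $N$ itself. Slow recurrence makes the
coefficient of $N$ small, so that this term can be absorbed. The estimate for
all intervals follows.

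The rest of the argument is soft. We construct an induced Markov map for $f_0$
by a counting argument, and we pull back the corresponding transfer operator of
$f_t$ by $h_t$. The pulled back operators all have the same branches, and only
their weights depend on $t$. By Theorem~\ref{conj}, they are differentiable in
operator norm on one H\"older space. About the invariant density of $f_0$ we
use only that it is integrable.

Several of these ideas have a history. Pulling back by the conjugacy goes back
to \cite{KKPW} and \cite{Ru1}. It was used for interval maps in \cite{BS2} and
\cite{BS3}, which are the works closest in spirit to ours. Linear response was
deduced from an induced map, in the intermittent setting, by Bahsoun and Saussol
\cite{BaSa} and by Korepanov \cite{Ko}. Induced Markov maps with exponential
tails are well known for Collet-Eckmann maps \cite{Yo}, \cite{BLS}. Our
construction is a bare version of the growth to large scale used there, combined
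with a count of bad branches as in \cite{RS}. Following an interval along the
critical orbit is the bound period of \cite{BC}, in the topological form of
\cite{LW}. Finally, Theorem~\ref{conj} is a real counterpart of the H\"older
continuity of holomorphic motions \cite{MSS}. It implies that
$\partial_t h_t|_{t=0}$ is log-Lipschitz, a property established for piecewise
expanding maps by Grotta-Ragazzo and Smania \cite{GS}.

Slow recurrence enters at exactly one place, inequality \eqref{srn}. We do not
settle the question, raised in \cite{BS}, of whether the Collet-Eckmann
condition alone suffices.

\smallskip
Section~\ref{formal} contains the definitions and statements.
Theorem~\ref{conj} is proved in Section~\ref{conjproof}. The induced transfer
operators are studied in Section~\ref{operators}, and Theorem~\ref{linresp} is
proved in Section~\ref{final}.

\section{Formal statement of the results}\label{formal}

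\subsection{Collet-Eckmann and topologically slowly recurrent maps}

Let $I=[-1,1]$. A $C^3$ map $f:I\to I$ is {\it $S$-unimodal} if $f(\pm1)=-1$,
$f'>0$ on $[-1,0)$, $f'<0$ on $(0,1]$, $f''(0)<0$, and the Schwarzian
derivative of $f$ is negative away from $0$. As usual, the fixed point $-1$ is
understood to be repelling.\footnote{This convention is also in force in
\cite{BS}: see \S2.1 there, and the use of $|f'(-1)|>1$ in \S5.1.}
We write $c_j=f^j(0)$. The map is {\it Collet-Eckmann} if
$\liminf_n \frac1n\log|(f^n)'(c_1)|>0$.

Put $\tau(x)=\min\{j\ge1\mid \sgn f^j(x)\ne\sgn\, c_j\}$. The map $f$
satisfies {\it TSR} if $0$ is not preperiodic and
$$
\lim_{m\to\infty}\limsup_{n\to\infty}\frac1n
\sum_{1\le j\le n,\ \tau(c_j)\ge m}\tau(c_j)=0\, .
$$
This condition depends only on the itinerary of the critical point, so it is
preserved by topological conjugacy. We shall use the following known results.

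\begin{proposition}[\cite{Sa}, \cite{Wa}, \cite{LW}]\label{tsrsr}
An $S$-unimodal map satisfying TSR is Collet-Eckmann, and
\begin{equation}\label{sr}
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n
\sum_{1\le j\le n,\ |c_j|<\delta}\log\frac1{|c_j|}=0\, .
\end{equation}
\end{proposition}

\begin{proposition}[Classical properties of Collet-Eckmann maps]\label{nowicki}
Let $f$ be an $S$-unimodal Collet-Eckmann map. There are $C_0\ge1$ and
$\lambda>1$ such that, for all $n\ge0$,
\begin{align}
\label{laps}
|J|&\le C_0\lambda^{-n}
&&\text{if $f^n$ is monotone on the interval $J$,}\\
\label{bce}
|(f^n)'(y)|&\ge C_0^{-1}\lambda^n
&&\text{if $f^n(y)=0$.}
\end{align}
Moreover, $f$ has exactly one absolutely continuous invariant probability
measure.
\end{proposition}

The bounds \eqref{laps} and \eqref{bce} are due to Nowicki \cite{No1} (see also
\cite[\S3]{No2} and \cite{NS}). The measure exists by \cite{CE} and \cite{No1},
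and it is unique by \cite{BL}.

\subsection{Regularity of the conjugacies}

\begin{definition}[Deformations]
A {\it $C^1$ deformation} of $f$ is a $C^1$ map $t\mapsto f_t\in C^3(I)$,
defined for $t\in[-\epsilon,\epsilon]$, such that $f_0=f$, every $f_t$ is
$S$-unimodal, and there are homeomorphisms $h_t$ of $I$ with $h_0=\id$ and
$f_t\circ h_t=h_t\circ f$. We put $v_s=\partial_tf_t|_{t=s}$ and $v=v_0$.
\end{definition}

For $0<r\le2$, set $L(r)=\log(6/r)$. The function $L$ is decreasing, and
$L\ge1$. For $0<\gamma<1$, the norm $\|\cdot\|_\gamma$ of $C^\gamma$ is the sum
of the supremum norm and the $\gamma$-H\"older constant.

\begin{theorem}[Regularity of $h_t$]\label{conj}
Let $f_t$ be a $C^1$ deformation of an $S$-unimodal map $f$ satisfying TSR.
There is $C$ such that, for all small $t$ and all nontrivial intervals
$J\subset I$,
\begin{equation}\label{key}
\Bigl|\log\frac{|h_t(J)|}{|J|}\Bigr|\le C|t|\,L(|J|)\, .
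\end{equation}
The functions $\alpha_t=(h_t-\id)/t$ are bounded in $C^{1/2}(I)$ for small
$t\ne0$, and they converge uniformly to a function $\alpha$ as $t\to0$.
\end{theorem}

Letting $t\to0$ in \eqref{key} shows that $\alpha$ is log-Lipschitz.
Differentiating $f_t\circ h_t=h_t\circ f$ shows that $\alpha$ solves the twisted
cohomological equation $v=\alpha\circ f-f'\alpha$. We shall not need these two
facts.

\subsection{Linear response}

\begin{theorem}[Linear response and its formula]\label{linresp}
Let $f_t$ be a $C^1$ deformation of an $S$-unimodal map satisfying TSR, and let
$\mu_t=\phi_t\,dx$ be the absolutely continuous invariant probability measure
of $f_t$. Then $t\mapsto\mu_t$ is differentiable on $[-\epsilon,\epsilon]$ for
the norm of $(C^1(I))^*$. For all $A\in C^1(I)$ and all $s$,
\begin{equation}\label{formula}
\int_I(A-A\circ f_s)\,\partial_t\mu_t|_{t=s}
=\int_I (A'\circ f_s)\,v_s\,\phi_s\,dx\, .
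\end{equation}
If $v_s=X_s\circ f_s$, the right-hand side equals $\int_I A'X_s\phi_s\,dx$.
\end{theorem}

This contains \cite[Theorem 2.13]{BS}, where it is assumed in addition that the
family is $C^2$, that $f_0$ is $C^4$, that all $f_t$ are symmetric, and that
$v_s=X_s\circ f_s$ with $X_s$ of class $C^2$. A more explicit expression for
the derivative is \eqref{derivative} below.

From now on, $f_t$ is as in the two theorems. The letter $C$ denotes constants
which may depend on the family, but not on $t$, nor on the point, interval,
iterate, or branch under consideration.

\section{Proof of Theorem \ref{conj}: Regularity of the conjugacies}
\label{conjproof}

\subsection{A telescoping formula for lengths}

The conjugacy $h=h_t$ fixes the turning point $0$ and the fixed endpoint $-1$.
So it is increasing and preserves signs. By \eqref{laps}, the set
$\OO=\bigcup_{n\ge0}f^{-n}(0)$ is dense in $I$. For $p\in\OO\setminus\{0\}$,
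the point $h_t(p)$ is the only solution $y$ of $f_t(y)=h_t(f(p))$ having the
sign of $p$. By induction on $n$ and the implicit function theorem,
\begin{equation}\label{smoothp}
t\mapsto h_t(p)\ \text{ is $C^1$ for each } p\in\OO\, .
\end{equation}
Since the $h_t$ are increasing and $\OO$ is dense, it follows that
$$
\eta:=|t|+\|h_t-\id\|_\infty\longrightarrow0\quad\text{as } t\to0\, .
$$
We shall first prove \eqref{key} with $\eta$ in place of $|t|$, and then deduce
that $\eta\le C|t|$.

Write $f_t'(x)=-x\,q_t(x)$. The function
$q_t(x)=-\int_0^1f_t''(\theta x)\,d\theta$ is positive, and Lipschitz in
$(t,x)$. Fix $\Lambda>1$ with $\Lambda^{-1}\le q_t\le\Lambda$. Since
$|f'(x)|\le\Lambda|x|$, we have
\begin{equation}\label{logsum}
\sum_{j=0}^{n-1}L(|f^j(x)|)\le n\log(6\Lambda)-\log|(f^n)'(x)|
\quad\text{if } (f^n)'(x)\ne0\, .
\end{equation}

For an interval $J=[a,b]\subset I$ with $a<b$, put
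$$
\av J=\frac{|a|+|b|}2\, ,\qquad
u(J)=\log\frac{|hJ|}{|J|}\, ,\qquad
\ell(J)=\log\frac{\av{hJ}}{\av J}\, .
$$
Note that $\av J\ge|y|/2$ for every $y\in J$. If $0\in J$, then $\av J=|J|/2$
and $u(J)=\ell(J)$.

Let $n(J)$ be the least $n\ge0$ such that $0$ is interior to $f^nJ$. The map
$f^{n(J)}$ is monotone on $J$, so \eqref{laps} gives a constant $K$ such that
\begin{equation}\label{time}
n(J)\le K\,L(|J|)\, .
\end{equation}

\begin{lemma}[Telescoping]\label{tele}
For every $J$, with $n=n(J)$,
$$
\Bigl|u(J)+\sum_{j=0}^{n-1}\ell(f^jJ)-\ell(f^nJ)\Bigr|\le Cn\eta\, .
$$
\end{lemma}

\begin{proof}
Suppose that $0$ is not interior to $J=[a,b]$. In the integral
$|f_tJ|=\int_J|x|\,q_t(x)\,dx$, substitute
$x_\theta=\pm\sqrt{(1-\theta)a^2+\theta b^2}$. This gives
\begin{equation}\label{onestep}
|f_tJ|=|J|\,\av J\int_0^1q_t(x_\theta)\,d\theta\, .
\end{equation}
When $J$ is replaced by $hJ$, the point $x_\theta$ moves by at most $\eta$.
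Compare \eqref{onestep} for $(f_t,hJ)$ and for $(f,J)$, using $f_thJ=hfJ$. We
obtain $|u(fJ)-u(J)-\ell(J)|\le C\eta$. Now sum this along
$J,\dots,f^{n-1}J$, and use $u(f^nJ)=\ell(f^nJ)$.
\end{proof}

\subsection{The estimate at the critical point}

\begin{lemma}[Distances to the critical point]\label{crit}
For small $t$, we have $|\ell(J)|\le C\eta\,L(\av J)$ for every $J$.
\end{lemma}

\begin{proof}
By \eqref{sr}, there is $\delta\in(0,1)$ such that
\begin{equation}\label{srn}
\sum_{1\le j\le n,\ |c_j|<\delta}L(|c_j|/2)\le\frac n{2K}
\end{equation}
for all large $n$. No $c_j$ with $j\ge1$ vanishes, so after decreasing $\delta$
this holds for all $n\ge1$. We fix $\delta$ and take $t$ so small that
$\eta\le\delta/4$. Put
$$
N=\sup_{x\ne0}\frac{|\log(h(x)/x)|}{L(|x|)}\, .
$$
For $x\ne0$, let $J_x$ be the interval with endpoints $0$ and $x$, and let
$n=n(J_x)\ge1$. By \eqref{time}, for this $n$ the sum in \eqref{srn} is at most
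$L(|x|)/2$.

\smallskip
{\it The number $N$ is finite.}
The interval $f_t^n(hJ_x)=h(f^nJ_x)$ contains $0$ and $h(c_n)$. Hence
$|h(c_n)|\le\Lambda^n|h(x)|$, which gives
$$
L(|h(x)|)\le(K\log\Lambda)\,L(|x|)+L(|h(c_n)|)\, .
$$
If $|c_n|\ge\delta$, the last term is at most $L(\delta/2)$. Otherwise
$L(|c_n|)\le L(|x|)/2$, and we repeat the argument with $c_n$ in place of $x$.
This process stops because $L\ge1$. Summing a geometric series, we get
$L(|h(x)|)\le CL(|x|)$. Since $\log(h(x)/x)=L(|x|)-L(|h(x)|)$, we have
$N<\infty$.

\smallskip
{\it The number $N$ controls $\ell$.}
The definition of $N$ says that
$$
6\,(|x|/6)^{1+N}\le|h(x)|\le6\,(|x|/6)^{1-N}\, .
$$
The function $r^{1+N}$ is convex, and $r^{1-N}$ is concave if $N<1$. Averaging
over the two endpoints of $J$ therefore gives
\begin{equation}\label{jensen}
|\ell(J)|\le N\,L(\av J)\quad\text{for every } J\, .
\end{equation}
(If $N\ge1$, the upper bound on $\ell(J)$ is trivial, because $\av{hJ}\le1$.)

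\smallskip
{\it The number $N$ is at most $C\eta$.}
We have $u(J_x)=\ell(J_x)=\log(h(x)/x)$, so Lemma~\ref{tele} gives
$$
2\,|\log(h(x)/x)|\le\sum_{j=1}^n|\ell(f^jJ_x)|+Cn\eta\, .
$$
Now $\av{f^jJ_x}\ge|c_j|/2$, because $c_j\in f^jJ_x$. If $|c_j|\ge\delta$, the
$j$-th term is at most $4\eta/\delta$, since $h$ changes $\av{\,\cdot\,}$ by at
most $\eta$. If $|c_j|<\delta$, it is at most $NL(|c_j|/2)$, by \eqref{jensen}.
By \eqref{time} and \eqref{srn}, the right-hand side is thus at most
$(N/2+C\eta)L(|x|)$. Hence $2N\le N/2+C\eta$. As $N$ is finite, $N\le C\eta$,
and the lemma follows from \eqref{jensen}.
\end{proof}

\subsection{The estimate for all intervals}

\begin{proof}[Proof of Theorem \ref{conj}]
Let $J$ be any interval, let $n=n(J)$, and choose $y\in J$ with $f^n(y)=0$.
Since $\av{f^jJ}\ge|f^j(y)|/2$, the bounds \eqref{bce} and \eqref{logsum} give
$$
\sum_{j=0}^{n-1}L(\av{f^jJ})\le Cn\, .
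$$
By \eqref{onestep}, this implies $2\av{f^nJ}=|f^nJ|\ge e^{-Cn}|J|$. In view of
\eqref{time}, we get $\sum_{j=0}^{n}L(\av{f^jJ})\le CL(|J|)$.
Lemmas~\ref{tele} and~\ref{crit} now give a constant $C_1$ such that
\begin{equation}\label{keyeta}
|u(J)|\le C_1\eta\,L(|J|)\, .
\end{equation}

Take $t$ so small that $C_1\eta\le1/4$. Since $|e^u-1|\le|u|e^{|u|}$,
$$
\bigl||hJ|-|J|\bigr|\le C_1\eta\,|J|\,L(|J|)\,(6/|J|)^{1/4}
\le C_2\eta\,|J|^{1/2}\, .
$$
In other words, the $1/2$-H\"older constant of $h-\id$ is at most $C_2\eta$.
Fix a finite set $E\subset\OO$ which is $(2C_2)^{-2}$-dense in $I$. By
\eqref{smoothp},
$$
\eta\le|t|+\max_{p\in E}|h_t(p)-p|+\frac\eta2\le C|t|+\frac\eta2\, .
$$
So $\eta\le C|t|$. This proves \eqref{key}, and shows that $\alpha_t$ is
bounded in $C^{1/2}$. The $\alpha_t$ are thus equicontinuous. They converge on
the dense set $\OO$ by \eqref{smoothp}, so they converge uniformly.
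\end{proof}

\begin{corollary}[Derivatives along corresponding orbits]\label{orbits}
For small $t$, if $(f^n)'(x)\ne0$, then $(f_t^n)'(h_t(x))$ has the same sign as
$(f^n)'(x)$, and
$$
\Bigl|\log\frac{(f_t^n)'(h_t(x))}{(f^n)'(x)}\Bigr|
\le C|t|\,\bigl(n\log(6\Lambda)-\log|(f^n)'(x)|\bigr)\, .
$$
\end{corollary}

\begin{proof}
For $y\ne0$, we have
$$
\frac{f_t'(h_t(y))}{f'(y)}=\frac{h_t(y)}y\cdot\frac{q_t(h_t(y))}{q_0(y)}>0\, .
$$
By Theorem~\ref{conj}, the logarithm of this number is at most $C|t|L(|y|)$ in
absolute value. Sum along the orbit of $x$ and use \eqref{logsum}.
\end{proof}

\section{The induced transfer operators $\LL_t$ and their fixed points}
\label{operators}

\subsection{An induced Markov map for $f$}

We describe the induced map by its inverse branches. If $P$ is an interval,
$3P$ denotes the open interval with the same centre and three times the length.

\begin{lemma}[Markov branches with exponential tails]\label{markov}
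There exist a division of $I$ into closed intervals of equal length $\omega$,
called cells, and a countable family $\GG$ of maps $g$, each with a cell $P_g$
and an integer $R_g\ge1$, such that the following holds, with $J_g=g(P_g)$.
\begin{itemize}
\item[(i)] The map $g$ is a $C^3$ inverse branch of $f^{R_g}$ defined on
$3P_g$, and $g(3P_g)$ is contained in one cell.
\item[(ii)] The $J_g$ have disjoint interiors. For all small $t$, including
$t=0$, the intervals $h_t(J_g)$ cover $I$ up to a Lebesgue null set.
\item[(iii)] There is $\beta>0$ such that $\sum_ge^{\beta R_g}|J_g|<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $k$ with $\lambda^{k/2}\ge8$. Take $\omega<1$ so small that no interval of
length $4\omega$ contains two critical points of $f^k$. We define families
$\WW_n$ of closed intervals, such that $f^{kn}$ is monotone on each $W\in\WW_n$
and $|f^{kn}W|\le4\omega$. Let $\WW_0$ be the family of cells.

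Given $W\in\WW_n$, cut it into at most two intervals $W'$ on which
$f^{k(n+1)}$ is monotone. For every cell $P$ with $3P\subset f^{k(n+1)}W'$, put
the inverse branch $g:3P\to W'$ in $\GG$, with $P_g=P$ and $R_g=k(n+1)$. It is
$C^3$ because all critical points of iterates of $f$ are turning points. These
cells $P$ are consecutive. So removing the corresponding $J_g$ from $W'$ leaves
at most two intervals, whose images under $f^{k(n+1)}$ have length at most
$4\omega$. Put their closures in $\WW_{n+1}$.

Claim (i) and the disjointness in (ii) hold by construction. The family $\WW_n$
has at most $C4^n$ members, and each has length at most $C_0\lambda^{-kn}$, by
\eqref{laps}. The $h_t$ are bounded in $C^{1/2}$, by Theorem~\ref{conj}. Hence
$$
\sum_{W\in\WW_n}|h_t(W)|\le C4^n\lambda^{-kn/2}\le C2^{-n}\, .
$$
Since $\WW_n$ covers the complement of $\bigcup_{R_g\le kn}J_g$, this proves
(ii). Taking $t=0$, it also proves (iii), with $\beta=1/(2k)$.
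\end{proof}

Call a set of cells {\it invariant} if it contains $P_g$ whenever it contains
the cell in which $J_g$ lies. The set of all cells is invariant. Fix a minimal
nonempty invariant set, let $U$ be the union of its cells, and keep in $\GG$
only the branches with $J_g\subset U$. We regard the cells of $U$ as disjoint,
by doubling common endpoints. This is harmless, since our measures have no
atoms.

Let $\GG^n$ be the set of compositions $g=g_1\circ\dots\circ g_n$, where
$g_i\in\GG$ and $J_{g_{i+1}}\subset P_{g_i}$. Put $P_g=P_{g_n}$ and
$J_g=g(P_g)$. For each $n$, the intervals $J_g$ with $g\in\GG^n$ partition $U$
up to a null set, and $|J_g|\le C_0\lambda^{-n}$ by \eqref{laps}.

The usual Koebe argument applies to these compositions. By (i), $g\in\GG^n$ is
defined on $3P_g$. Its Schwarzian derivative is positive, which means that the
positive function $\chi=|g'|^{-1/2}$ is concave on $3P_g$. Therefore
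$|\chi'|\le\chi/\omega$ on $P_g$, that is, $|g''|\le2|g'|/\omega$. So, uniformly
in $n$,
\begin{equation}\label{koebe}
|g'|+|g''|\le C|J_g|\quad\text{on } P_g\, ,\qquad g\in\GG^n\, .
\end{equation}

\subsection{Differentiability of the operators}

For $g\in\GG$, define a weight on $P_g$ by
$$
w_{g,t}=\frac1{|(f_t^{R_g})'\circ h_t\circ g|}\, ,
\qquad\text{so that } w_{g,0}=|g'|\, .
$$
Let $m_t$ be the probability measure on $U$ given by
$m_t(Y)=|h_t(Y)|/|h_t(U)|$. The map $f_t^{R_g}$ is a diffeomorphism from
$h_t(J_g)$ onto $h_t(P_g)$. Changing variables, we get for bounded Borel
functions $\varphi$
\begin{equation}\label{change}
\int_{J_g}\varphi\,dm_t=\int_{P_g}w_{g,t}\cdot(\varphi\circ g)\,dm_t\, .
\end{equation}
We shall use the elementary interpolation inequality
\begin{equation}\label{interp}
\|\varphi\|_\kappa\le3\,\|\varphi\|_\infty^{1-2\kappa}\,
\|\varphi\|_{1/2}^{2\kappa}\, ,\qquad0<\kappa<1/2\, .
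\end{equation}

\begin{lemma}[Differentiability of the weights]\label{weights}
Let $\kappa>0$ be small enough, and put $\Delta_{g,t}=(w_{g,t}-w_{g,0})/t$. For
each $g\in\GG$, the functions $\Delta_{g,t}$ converge in $C^\kappa(P_g)$ as
$t\to0$. Moreover, there is $t_0>0$ such that
$$
\|\Delta_{g,t}\|_\kappa\le Ce^{\beta R_g/2}|J_g|\, ,\qquad
\forall g\in\GG\, ,\ \forall\, 0<|t|\le t_0\, .
$$
\end{lemma}

\begin{proof}
We interpolate between a sharp bound in the supremum norm and a crude bound in
$C^{1/2}$. Write $R=R_g$. By \eqref{koebe}, $|(f^R)'|\ge1/C$ on $J_g$. So
Corollary~\ref{orbits} gives $|\log(w_{g,t}/w_{g,0})|\le C|t|R$, and hence
\begin{equation}\label{sharp}
\|w_{g,t}\|_\infty+\|\Delta_{g,t}\|_\infty\le CR\,e^{C|t|R}\,|J_g|\, .
\end{equation}

For the crude bound, put $F_t=f_t'\circ h_t$. Then
$$
\frac{F_t-F_0}t=\frac{f_t'-f'}t\circ h_t
+\alpha_t\int_0^1f''\circ(\id+\theta t\alpha_t)\,d\theta\, .
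$$
By Theorem~\ref{conj}, this quotient is bounded in $C^{1/2}(I)$, and it
converges uniformly to $v'+\alpha f''$. We have $w_{g,t}=1/|D_t|$, where
$$
D_t=\prod_{j=0}^{R-1}F_t\circ f^j\circ g
$$
has constant sign on $P_g$, independent of $t$. By telescoping, $(D_t-D_0)/t$
is a sum of $R$ products of $R$ factors. In these products, and in $D_t$, each
factor has supremum at most $C$. Each also has $1/2$-H\"older constant at most
$C\Lambda^R$, because $|(f^j\circ g)'|\le C\Lambda^R$. By the Leibniz rule,
$D_t$ and $(D_t-D_0)/t$ have $C^{1/2}$ norm at most $e^{CR}$. Together with
\eqref{sharp}, this gives $\|w_{g,t}\|_{1/2}\le e^{CR}$. From
$\Delta_{g,t}=\pm w_{g,t}\,w_{g,0}\,(D_t-D_0)/t$, we conclude that
\begin{equation}\label{crude}
\|\Delta_{g,t}\|_{1/2}\le e^{CR}\, ,
\end{equation}
and that $\Delta_{g,t}$ converges uniformly as $t\to0$. Applying \eqref{interp}
to $\Delta_{g,t}-\Delta_{g,t'}$ gives convergence in $C^\kappa$.

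Finally, $|J_g|\ge\omega\Lambda^{-R}$. So \eqref{interp}, \eqref{sharp}, and
\eqref{crude} give
$$
\|\Delta_{g,t}\|_\kappa\le CR\,e^{C(|t|+\kappa)R}\,|J_g|\, ,
$$
with $C$ independent of $\kappa$. It suffices to require
$C(t_0+\kappa)\le\beta/4$.
\end{proof}

Fix $\kappa\in(0,1/2)$ as in the lemma, with $\Lambda^\kappa<e^{\beta/2}$. Let
$\BB$ be the Banach space of real functions on $U$ which are $C^\kappa$ on each
cell, normed by the largest of these $C^\kappa$ norms. For $\varphi\in\BB$ and
$B\in C^\kappa(I)$, define
$$
\LL_t\varphi=\sum_{g\in\GG}w_{g,t}\cdot(\varphi\circ g)\, ,\qquad
\MM_t(\varphi,B)=\sum_{g\in\GG}w_{g,t}\cdot(\varphi\circ g)
\sum_{j=0}^{R_g-1}B\circ f^j\circ g\, ,
$$
where the term indexed by $g$ is zero outside $P_g$.

\begin{corollary}[Differentiability in operator norm]\label{opdiff}
For small $t$, the linear map $\LL_t:\BB\to\BB$ and the bilinear map
$\MM_t:\BB\times C^\kappa(I)\to\BB$ are bounded. Both are differentiable in norm
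at $t=0$. In addition, $m_t\circ\LL_t=m_t$.
\end{corollary}

\begin{proof}
By \eqref{koebe}, we have $\|w_{g,0}\|_\kappa\le C|J_g|$,
$\|\varphi\circ g\|_\kappa\le C\|\varphi\|_\BB$, and
$\|B\circ f^j\circ g\|_\kappa\le C\Lambda^{\kappa R_g}\|B\|_\kappa$ for
$j<R_g$. By Lemma~\ref{weights}, each term of the two series is differentiable
in norm at $t=0$. The term and its difference quotients have norm at most
$CR_g\Lambda^{\kappa R_g}e^{\beta R_g/2}|J_g|$. This is summable by
Lemma~\ref{markov}(iii), so dominated convergence applies. The last claim
follows by summing \eqref{change} over $g$, using Lemma~\ref{markov}(ii).
\end{proof}

\subsection{The fixed points}

\begin{proposition}[Linear response for the induced map]\label{fixed}
For small $t$, there is a positive function $\rho_t\in\BB$ with
$\LL_t\rho_t=\rho_t$, such that $t\mapsto\rho_t\in\BB$ is differentiable at
$0$. The map $t\mapsto m_t\in\BB^*$ is differentiable in norm at $0$.
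\end{proposition}

\begin{proof}
Put $\TT_t\varphi=\varphi-\LL_t\varphi+m_0(\varphi)\mathbf 1$. By
Corollary~\ref{opdiff},
\begin{equation}\label{mT}
m_t\circ\TT_t=m_0\, .
\end{equation}
We first show that $\TT_0$ is invertible, by the standard argument for
expanding Markov maps.

We have $\LL_0^n\varphi=\sum_{g\in\GG^n}|g'|\cdot(\varphi\circ g)$. Choose a
point $x_g$ in each $J_g$, and set
$\KK_n\varphi=\sum_{g\in\GG^n}|g'|\,\varphi(x_g)$. By \eqref{koebe}, $\KK_n$ is
a norm convergent sum of rank one operators, so it is compact. Again by
\eqref{koebe},
$$
\|\LL_0^n-\KK_n\|\le C\sum_{g\in\GG^n}|J_g|^{1+\kappa}
\le C\lambda^{-\kappa n}\, .
$$
The essential spectral radius of $\LL_0$ is thus less than $1$, and $\TT_0$ is
Fredholm of index zero.

Next, we claim that a fixed point $\varphi\in\BB$ of $\LL_0$ which is positive
somewhere is positive everywhere. Indeed, $\varphi^+=\max(\varphi,0)$ satisfies
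$\varphi^+\le\LL_0\varphi^+$. Both sides have the same $m_0$-integral and are
continuous on each cell, so they are equal. For large $n$, there is
$g\in\GG^n$ with $\varphi^+>0$ on $J_g$. Then
$\varphi^+\ge|g'|\cdot(\varphi^+\circ g)>0$ on the cell $P_g$. The same
inequality with $n=1$ shows that the cells on which $\varphi^+$ is everywhere
positive form an invariant set. The claim follows by minimality.

If $\TT_0\varphi=0$, then $m_0(\varphi)=0$ by \eqref{mT}, and so
$\LL_0\varphi=\varphi$. The claim, applied to $\pm\varphi$, gives $\varphi=0$.
Hence $\TT_0$ is invertible.

By Corollary~\ref{opdiff}, $\TT_t^{-1}$ exists for small $t$ and is
differentiable in norm at $0$. So $m_t=m_0\circ\TT_t^{-1}$ and
$\rho_t:=\TT_t^{-1}\mathbf 1$ are differentiable at $0$. By \eqref{mT},
$m_0(\rho_t)=1$, so that $\TT_t\rho_t=\mathbf 1$ reads $\LL_t\rho_t=\rho_t$.
Finally, $\rho_0>0$ by the claim, and $\rho_t>0$ for small $t$ by continuity.
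\end{proof}

\section{Proof of linear response}\label{final}

We now prove Theorem~\ref{linresp}. Every $f_s$ satisfies TSR, and
$t\mapsto f_{s+t}$ is a deformation of $f_s$, with conjugacies
$h_{s+t}\circ h_s^{-1}$. It is therefore enough to work at $s=0$. (For
$s=\pm\epsilon$, all limits in $t$ are one-sided, and nothing else changes.)

\medskip
{\bf Step 1: The pulled back measures $\nu_t=(h_t^{-1})_*\mu_t$.}

Define a positive measure $\sigma_t$ on $I$ by
$$
\sigma_t(B)=\sum_{g\in\GG}\sum_{j=0}^{R_g-1}
\int_{J_g}(B\circ f^j)\,\rho_t\,dm_t\, .
$$
By \eqref{change}, $\sigma_t(B)=m_t(\MM_t(\rho_t,B))$ for $B\in C^\kappa(I)$.
So $\sigma_t$ is finite and nonzero. By Corollary~\ref{opdiff} and
Proposition~\ref{fixed}, the map $t\mapsto\sigma_t\in(C^\kappa(I))^*$ is
differentiable in norm at $0$. The measure $\sigma_t$ is $f$-invariant, since
\eqref{change} gives
$$
\sigma_t(B\circ f-B)=\sum_{g\in\GG}\int_{J_g}(B\circ f^{R_g}-B)\,\rho_t\,dm_t
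=\int_UB\,(\LL_t\rho_t-\rho_t)\,dm_t=0\, .
$$
Thus $(h_t)_*\sigma_t$ is $f_t$-invariant. Now $(h_t)_*m_t$ is normalised
Lebesgue measure on $h_t(U)$. So $(h_t)_*\sigma_t$ is a sum of images of
absolutely continuous measures under iterates of $f_t$, and it is itself
absolutely continuous. By uniqueness, it is a multiple of $\mu_t$. Therefore
$\nu_t=\sigma_t/\sigma_t(1)$, and $t\mapsto\nu_t$ has a derivative $\dot\nu$ at
$0$, for the norm of $(C^\kappa(I))^*$.

\medskip
{\bf Step 2: Pushing forward by $h_t$.}

Let $\|A\|_{C^1}\le1$. Since $\nu_0=\mu_0=\phi_0\,dx$,
\begin{equation}\label{split}
\frac{\mu_t(A)-\mu_0(A)}t=\frac{\nu_t-\nu_0}t(A\circ h_t)
+\int_I\frac{A\circ h_t-A}t\,\phi_0\,dx\, .
\end{equation}
By Theorem~\ref{conj}, $\|A\circ h_t-A\|_\infty\le C|t|$ and
$\|A\circ h_t-A\|_{1/2}\le C$. So \eqref{interp} gives
$\|A\circ h_t-A\|_\kappa\le C|t|^{1-2\kappa}$. By Step~1, the first term on the
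right of \eqref{split} tends to $\dot\nu(A)$, uniformly in $A$.

By Fubini's theorem, the second term equals $\int_IA'\cdot V_t\phi_0\,dy$, where
$$
V_t\psi(y)=\frac1t\int_{h_t^{-1}(y)}^y\psi(x)\,dx\, ,\qquad
\|V_t\psi\|_{L^1}\le\int_I|\alpha_t\psi|\,dx\le C\|\psi\|_{L^1}\, .
$$
We have $(y-h_t^{-1}(y))/t=\alpha_t(h_t^{-1}(y))\to\alpha(y)$, uniformly in $y$.
So $V_t\psi\to\alpha\psi$ uniformly if $\psi$ is continuous. By density,
$V_t\psi\to\alpha\psi$ in $L^1$ for every $\psi\in L^1$, and in particular for
$\psi=\phi_0$. The second term therefore also converges uniformly in $A$.

This proves that $t\mapsto\mu_t$ is differentiable at $0$ for the norm of
$(C^1(I))^*$, with
\begin{equation}\label{derivative}
\int_IA\,\partial_t\mu_t|_{t=0}=\dot\nu(A)+\int_IA'\alpha\,\phi_0\,dx\, .
\end{equation}

\medskip
{\bf Step 3: The formula \eqref{formula}.}

That the formula follows from differentiability is an observation credited to
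Ruelle in \cite{BS}. By invariance of $\mu_t$ and $\mu_0$,
$$
\frac{\mu_t-\mu_0}t(A-A\circ f)=\int_I\frac{A\circ f_t-A\circ f}t\,d\mu_t\, .
$$
By Step~2, the left-hand side tends to the left-hand side of \eqref{formula}.
The integrand on the right tends uniformly to the continuous function
$(A'\circ f)\,v$, and $\mu_t\to\mu_0$ weakly. This gives \eqref{formula}. If
$v=X_0\circ f$, then invariance of $\mu_0$ gives
$\int(A'\circ f)\,v\,d\mu_0=\int A'X_0\,d\mu_0$. Theorem~\ref{linresp} is
proved. \qed

\end{document}
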